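\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cor}{\llcorner}
\newcommand{\conc}[1]{\overline{#1}}

\title{Concretisations of fibrant cubesets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We will show that the concretisation of a fibrant cubeset need not be fibrant, as was expected by Bihlmaier and Ruoff. There are finite counterexamples, and the first failure of corner completion can occur in any dimension from three on. We will also determine when the concretisation is fibrant for locally finite $1$-step cubesets and for quotients of nilspaces by free actions of finite groups.
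\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behaviour of the corner completion axiom of nilspace theory under quotients. A nilspace is a set with distinguished configurations of $2^n$ points, called cubes, in which a cube with one missing vertex can always be completed. Nilspaces were introduced by Antol\'{\i}n Camarena and Szegedy \cite{ACS}, building on work of Host and Kra \cite{HK}, and they are the structures underlying higher order Fourier analysis.

Bihlmaier and Ruoff \cite{BR1,BR2} have recently placed this theory in a category of presheaves, whose objects they call cubesets. Corner completion then becomes a fibrancy condition, analogous to the Kan condition for simplicial sets. In a cubeset different cubes may have the same vertices, and one returns to the classical setting by identifying such cubes: this is called concretisation. In \cite{BR1} they state the expectation that concretisation does not preserve fibrancy. We will prove that this is so. The counterexamples can be taken to have two vertices, or to be of step one, or to fail in dimension three, and each of these numbers is the smallest possible.

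No knowledge of nilspaces is needed, as Section 2 contains the definitions and the facts we use. In Section 3 we show that fibrancy passes to the quotient by a free group action. Section 4 contains the counterexamples, which are all quotients of this kind. In Section 5 we prove, by counting cubes, that under a finiteness hypothesis a fibrant concretisation cannot have a larger step than the cubeset it comes from. This leads to necessary and sufficient conditions in the two cases mentioned in the abstract. For instance, the parallelepipeds in a closed flat manifold satisfy corner completion only if the manifold is a torus. We do not obtain such a condition for arbitrary fibrant cubesets.

Some of our tools are standard. Lemmas \ref{lem:down}, \ref{lem:glue} and \ref{lem:replace} and the nilspaces $D_k(A)$ go back to \cite{ACS} (see also \cite{Can,GMV}). Proposition \ref{prop:descent} is the cubical version of a descent argument for Kan fibrations given by van den Berg and Moerdijk \cite[Section 4]{BM}, and for concrete cubesets it can be found in \cite{GMV}. We include the short proofs.

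\section{Cubesets}

We begin by fixing the terminology, for which we follow \cite{BR1,BR2}.

\begin{definition}
The \emph{cube category} has the sets $\{0,1\}^n$, $n \geq 0$, as objects. Its morphisms are the maps each of whose coordinates has one of the forms $0$, $1$, $\omega_i$ or $1-\omega_i$. A \emph{cubeset} $X$ is a presheaf on this category. We write $X_n$ for its set of \emph{$n$-cubes} and $\square^n$ for the representable cubesets. Cubes of dimension $0$, $1$ and $2$ are called \emph{vertices}, \emph{edges} and \emph{squares}.
\end{definition}

An $n$-cube $c$ has a vertex $c(\omega)$ for each $\omega \in \{0,1\}^n$. We call $c(\zero)$ its \emph{origin} and $c(\one)$ its \emph{top}. A cubeset is \emph{finite} if each $X_n$ is finite, and \emph{ergodic} if any two vertices are joined by an edge.

\begin{definition}
A cubeset is \emph{concrete} if its cubes are determined by their vertices. The \emph{concretisation} $\conc{X}$ of a cubeset $X$ is the concrete cubeset whose $n$-cubes are the functions $\omega \mapsto c(\omega)$, for $c \in X_n$.
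\end{definition}

The canonical map $X \to \conc{X}$ is bijective on vertices and surjective in every dimension.

\subsection{Corners}
Order $\{0,1\}^n$ coordinatewise, and let $|v|$ be the number of ones in $v$. We write $\square_v \subseteq \square^n$ for the face $\{ \omega : \omega \leq v \}$, which is isomorphic to $\square^{|v|}$. For a downward closed set $S \subseteq \{0,1\}^n$ we put
\[ \square_S = \bigcup_{v \in S} \square_v \subseteq \square^n. \]
Since $\square_u \cap \square_v = \square_{u \wedge v}$, a map $\square_S \to X$ is a compatible family of cubes $\square_v \to X$, for $v \in S$. The \emph{corner} $\cor^n$ is $\square_S$ for $S = \{0,1\}^n \setminus \{\one\}$. So it is the union of the faces $\omega_i = 0$, and $\cor^0$ is empty.

\begin{definition}
A map of cubesets is a \emph{fibration} if it has the right lifting property with respect to all inclusions $\cor^n \to \square^n$. A cubeset $X$ is \emph{fibrant} if $X \to 1$ is a fibration; that is, if every \emph{$n$-corner} $\cor^n \to X$ has a \emph{completion} $\square^n \to X$. A fibrant cubeset is \emph{$k$-step} if completions are unique for all $n > k$. A \emph{nilspace} is a concrete cubeset which is $k$-step for some $k$.
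\end{definition}

In a concrete cubeset an $n$-corner is just a function on $\{0,1\}^n \setminus \{\one\}$ whose restrictions to the faces $\omega_i = 0$ are cubes, so this is the usual completion axiom.

\begin{lemma}\label{lem:down}
If $S \subseteq T$ are downward closed, then $\square_S \to \square_T$ is a finite composite of pushouts of corner inclusions. In particular, if $X$ is fibrant, then every map $\square_S \to X$ extends to $\square^n$.
\end{lemma}
\begin{proof}
If $v$ is minimal in $T \setminus S$, then $\square_S \cap \square_v$ is the corner of $\square_v$. Hence $\square_S \to \square_{S \cup \{v\}}$ is a pushout of a corner inclusion, and we continue by induction.
\end{proof}

\subsection{Polynomial cubes}\label{sec:poly}
Let $A$ be an abelian group. Every function $g: \{0,1\}^n \to A$ has a unique expansion
\[ g(\omega) = \sum_{I \subseteq [n]} \omega^I a_I, \qquad \text{where } [n] = \{1,\ldots,n\} \text{ and } \omega^I = \prod_{i \in I} \omega_i, \]
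and $a_I$ depends only on the values of $g$ at those $\omega$ which are supported in $I$. We say that $g$ has \emph{degree at most $k$} if $a_I = 0$ for $|I| > k$. This property is preserved by precomposition with morphisms of the cube category. So for $k \geq 1$ these functions are the cubes of an ergodic concrete cubeset $D_k(A)$.

A function on $\{0,1\}^n \setminus \{\one\}$ determines all the coefficients except $a_{[n]}$, and its extensions to $\{0,1\}^n$ correspond to the choices of $a_{[n]}$. A corner in $D_k(A)$ is therefore completed by taking $a_{[n]} = 0$, and for $n > k$ this choice is forced. Hence $D_k(A)$ is a $k$-step nilspace. The cubes of $D_1(A)$ are the parallelepipeds $a_0 + \sum_i \omega_i a_i$.

\section{Quotients}

In this section we describe a supply of fibrant cubesets which need not be concrete. We first note that fibrancy descends along fibrations.

\begin{proposition}\label{prop:descent}
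If $p: Y \to Z$ is a fibration and $Y$ is fibrant, then $Z$ is fibrant.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:down} with $S = \emptyset$, every corner in $Z$ lifts to a corner in $Y$. Complete the lift and apply $p$.
\end{proof}

Now let a group $\Gamma$ act on a cubeset $N$ by automorphisms. We call the action \emph{free} if it is free on vertices. We write $N/\Gamma$ for the cubeset with $(N/\Gamma)_n = N_n/\Gamma$ and $p: N \to N/\Gamma$ for the quotient map.

\begin{lemma}\label{lem:lift}
Suppose the action is free and $S$ is downward closed and nonempty. Given $\lambda: \square_S \to N/\Gamma$ and a vertex $u$ of $N$ above $\lambda(\zero)$, there is a unique lift of $\lambda$ to $N$ sending $\zero$ to $u$.
\end{lemma}
\begin{proof}
The lifts of a single cube form a $\Gamma$-orbit, and exactly one element of $\Gamma$ moves the origin of a given lift to $u$. So each $\square_v \to N/\Gamma$ with $v \in S$ has a unique lift with origin $u$. By uniqueness, these lifts are compatible.
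\end{proof}

\begin{proposition}\label{prop:quotient}
If $\Gamma$ acts freely on a fibrant cubeset $N$, then $p$ is a fibration and $N/\Gamma$ is fibrant. If $N$ is $k$-step, then so is $N/\Gamma$.
\end{proposition}
\begin{proof}
The lifting property in dimension $0$ says that $p$ is surjective on vertices. For $n \geq 1$, let $\lambda$ be an $n$-corner in $N$ and $c$ a completion of $p\lambda$. The lift of $c$ with origin $\lambda(\zero)$ completes $\lambda$, by the uniqueness in Lemma \ref{lem:lift}. So $p$ is a fibration, and $N/\Gamma$ is fibrant by Proposition \ref{prop:descent}.

Similarly, two completions of an $n$-corner in $N/\Gamma$, with $n \geq 1$, lift to two completions of one and the same corner in $N$. This gives the last statement.
\end{proof}

If $N$ is concrete and $\pi: N_0 \to N_0/\Gamma$ is the projection, then the cubes of the concretisation of $N/\Gamma$ are the functions $\pi \circ c$, for $c$ a cube of $N$.

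\section{Counterexamples}

In a Kan complex any finite sequence of vertices in one component spans a simplex, so the simplicial analogue of concretisation does preserve fibrancy. For cubesets this much remains:

\begin{proposition}\label{prop:low}
If $X$ is fibrant, then every $n$-corner in $\conc{X}$ with $n \leq 2$ has a completion.
\end{proposition}
\begin{proof}
Such a corner is empty, or a vertex, or a pair of edges with a common origin. Since $X \to \conc{X}$ is bijective on vertices and surjective on edges, it lifts to a corner in $X$, where it can be completed.
\end{proof}

A $0$-step cubeset has only constant cubes, so it is concrete. And if $X$ has one vertex, then $\conc{X}$ is terminal. A counterexample must therefore have step at least one and at least two vertices, and it can fail only in dimension three or more. Our main result shows that each of these bounds is attained.

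\begin{theorem}\label{thm:main}
For every $n \geq 3$ there is a finite ergodic fibrant cubeset $X$ such that in $\conc{X}$ all corners of dimension less than $n$ have a completion, but some $n$-corner has none. For $n = 3$ one can take $X$ to be $1$-step with three vertices, and for $n \geq 4$ to be $(n-3)$-step with two vertices.
\end{theorem}

We treat the two cases in turn.

\subsection{Dimension three}
Let $A = \ZZ/3 \times \ZZ/2$, and let $\Gamma = \ZZ/2$ act on $D_1(A)$ through the affine involution $(a,e) \mapsto (-a,e+1)$. The action is free, so $X = D_1(A)/\Gamma$ is a finite ergodic $1$-step cubeset by Proposition \ref{prop:quotient}. The map $(a,e) \mapsto (-1)^e a$ identifies its set of vertices with $\ZZ/3$. Hence the $n$-cubes of $\conc{X}$ are the functions
\[ c(\omega) = \Big( \prod_i \varepsilon_i^{\omega_i} \Big) \Big( a_0 + \sum_i \omega_i a_i \Big), \qquad \varepsilon_i = \pm 1, \quad a_i \in \ZZ/3. \]
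Write $e_i$ for the unit vectors. If $c(\zero) = 0$ and $c(e_i) = 1$ for all $i$, then $a_0 = 0$ and $a_i = \varepsilon_i$, so that
\[ c(e_i + e_j) = \varepsilon_i \varepsilon_j (\varepsilon_i + \varepsilon_j) = \varepsilon_i + \varepsilon_j \qquad (i \neq j). \]
This vanishes in $\ZZ/3$ precisely when $\varepsilon_i \neq \varepsilon_j$.

Define $\lambda$ on $\{0,1\}^3 \setminus \{\one\}$ by
\[ \lambda(\zero) = 0, \qquad \lambda(e_i) = 1, \qquad \lambda(e_i + e_j) = 0 \quad (i \neq j). \]
On each face $\omega_i = 0$ this is a square of $\conc{X}$, as one sees by choosing two opposite signs. So $\lambda$ is a $3$-corner. But a completion would require three pairwise distinct signs. Together with Proposition \ref{prop:low}, this proves Theorem \ref{thm:main} for $n = 3$.

\subsection{Higher dimensions}
Fix $k \geq 1$. Let $B$ be a vector space over $\FF$, and let $f: B \to \FF$ be a function whose restriction to each finite-dimensional subspace is a polynomial of degree at most $k+1$.

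\begin{proposition}\label{prop:Xf}
There is an ergodic $k$-step cubeset $X_f$ with set of vertices $\FF$, finite if $B$ is, such that the cubes of $\conc{X_f}$ are the functions
\[ \omega \mapsto t(\omega) + f(b(\omega)), \]
where $b$ is a cube of $D_1(B)$ and $t$ is a cube of $D_k(\FF)$.
\end{proposition}
\begin{proof}
Consider the ergodic $k$-step nilspace $N = D_1(B) \times D_k(\FF)$. The additive group $B$ acts freely on its vertices by
\[ a \cdot (b,t) = \big( b + a, \; t + f(b+a) + f(b) \big). \]
For fixed $a$, the function $b \mapsto f(b+a) + f(b)$ is a derivative of $f$, and so has degree at most $k$ on each finite-dimensional subspace. The action therefore takes cubes to cubes. Its orbits are the two fibres of $(b,t) \mapsto t + f(b)$. Put $X_f = N/B$ and apply Proposition \ref{prop:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n \geq 4$]
Put $k = n-3$ and $B = \FF^{k+1}$, and let $X = X_f$ for $f(x) = x_1 \cdots x_{k+1}$.

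To a function $g = \sum_I \omega^I a_I : \{0,1\}^m \to \FF$ of degree at most $k+1$ we associate its \emph{leading part}
\[ \sum_{|I| = k+1} a_I \, e_I \in \Lambda^{k+1}(\FF^m), \]
where $e_I$ is the exterior product of the $e_i$ with $i \in I$. Suppose $g$ is a product of $k+1$ affine functions with linear parts $v_1, \ldots, v_{k+1}$. For $|I| = k+1$ the coefficient $a_I$ is then the permanent of the submatrix of $(v_1, \ldots, v_{k+1})$ indexed by $I$, and modulo $2$ this is its determinant. So the leading part of $g$ is $v_1 \wedge \cdots \wedge v_{k+1}$. It follows from Proposition \ref{prop:Xf} that the cubes of $\conc{X}$ are exactly the functions of degree at most $k+1$ whose leading part is decomposable. (Zero counts as decomposable.)

For $m \leq k+2$ every element of $\Lambda^{k+1}(\FF^m)$ is decomposable, so in these dimensions every function of degree at most $k+1$ is a cube. An $m$-corner is then completed by taking $a_{[m]} = 0$, as in Section \ref{sec:poly}.

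In dimension $n = k+3$, consider
\[ g = \omega_1 \cdots \omega_{k-1} \, ( \omega_k \omega_{k+1} + \omega_{k+2} \omega_{k+3} ). \]
Its restrictions to the faces $\omega_i = 0$ are functions of degree at most $k+1$ in $k+2$ variables, and hence are cubes. So $g$ restricts to an $n$-corner. The only candidates for a completion are $g$ and $g + \omega^{[n]}$, and the degree of the second is too large. The leading part of $g$ is
\[ w = e_1 \wedge \cdots \wedge e_{k-1} \wedge ( e_k \wedge e_{k+1} + e_{k+2} \wedge e_{k+3} ). \]
The vectors $v$ with $v \wedge w = 0$ form the span of $e_1, \ldots, e_{k-1}$, whereas for a nonzero decomposable $(k+1)$-vector they form a space of dimension $k+1$. So $g$ is not a cube either.
\end{proof}

\subsection{A variation}
The same construction shows that a concretisation can be fibrant and yet have a larger step.

\begin{example}\label{ex:infinite}
Take $k = 1$, let $B$ be the direct sum of countably many copies of $\FF^2$, with coordinates $(x_i,y_i)$, and let $f = \sum_i x_i y_i$. By using one summand for each quadratic monomial, we can write any function of degree at most $2$ in the form $t + f \circ b$. So $X_f$ is $1$-step, while $\conc{X_f} = D_2(\FF)$ is fibrant and not $1$-step.
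\end{example}

\section{Locally finite cubesets}

The cubeset in Example \ref{ex:infinite} has infinitely many loops at each vertex. In this section we will see that this is no accident.

\begin{definition}
A cubeset is \emph{locally finite} if, for every vertex $x$ and every $m$, there are only finitely many $m$-cubes all of whose vertices equal $x$.
\end{definition}

Finite cubesets are locally finite. So are quotients $N/\Gamma$ with $N$ concrete and $\Gamma$ finite, because only finitely many cubes of $N$ have all their vertices in a given orbit.

\subsection{Replacing a vertex}
Let $Y$ be a concrete fibrant cubeset and let $m \geq 1$. Having chosen a coordinate $j$, we write $[a,b]$ for the function on $\{0,1\}^m$ which equals $a$ on the face $\omega_j = 0$ and $b$ on the face $\omega_j = 1$.

\begin{lemma}\label{lem:glue}
The relation ``$[a,b]$ is a cube'' is an equivalence relation on $Y_{m-1}$.
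\end{lemma}
\begin{proof}
We may take $j = m$. Reflexivity and symmetry come from the projection and the reflection in this coordinate. Suppose $[a,b]$ and $[a,c]$ are cubes, and place them on the faces $\omega_{m+1} = 0$ and $\omega_m = 0$ of $\square^{m+1}$. They agree on the intersection, so by Lemma \ref{lem:down} they extend to an $(m+1)$-cube. Its restriction along $(\omega,t) \mapsto (\omega,1-t,t)$ is $[b,c]$.
\end{proof}

For a cube $c$ and a vertex $y$, let $c^y$ be the function obtained from $c$ by changing the top to $y$.

\begin{lemma}\label{lem:replace}
Let $c$ be an $m$-cube of $Y$ with top $x$. Whether $c^y$ is a cube depends only on $m$, $x$ and $y$.
\end{lemma}
\begin{proof}
Write $c = [a,b]$ with respect to a coordinate $j$, and put $d = [b,b]$. Then $c^y = [a,b^y]$ and $d^y = [b,b^y]$, so by Lemma \ref{lem:glue} one of these is a cube if and only if the other is. Doing this for $j = 1, \ldots, m$ in turn replaces $c$ by the constant cube at $x$.
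\end{proof}

We write $x \sim_m y$ if the condition in the lemma holds. Equivalently, some $m$-corner of $Y$ has completions with tops $x$ and $y$.

\subsection{Counting cubes}
The results of this section all rest on the following.

\begin{proposition}\label{prop:count}
Suppose $X$ is locally finite and $\conc{X}$ is fibrant, and let $m \geq 1$. If $x \sim_m y$ in $\conc{X}$, then some $m$-corner of $X$ has completions with tops $x$ and $y$.
\end{proposition}
\begin{proof}
We may assume $x \neq y$. Let $K$ be the number of $(m-1)$-cubes of $X$ all of whose vertices equal $x$, and choose $n \geq m$ so large that
\[ K^{\binom{n}{m-1}} < 2^{\binom{n}{m}}. \]
Put $S = \{ v \in \{0,1\}^n : |v| < m \}$ and $T = \{ v \in \{0,1\}^n : |v| \leq m \}$.

For each function $P: T \setminus S \to \{x,y\}$, extend $P$ to $T$ by giving it the value $x$ on $S$. Since $x \sim_m y$, the result restricts to a cube of $\conc{X}$ on every face $\square_v$ with $v \in T$, so it is a map $\square_T \to \conc{X}$. By Lemma \ref{lem:down} this map extends to an $n$-cube of $\conc{X}$, and we choose a cube $c_P \in X_n$ above it.

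The restriction of $c_P$ to $\square_S$ is determined by its restrictions to the $\binom{n}{m-1}$ faces $\square_v$ with $|v| = m-1$, and for each of these there are at most $K$ possibilities. As there are $2^{\binom{n}{m}}$ functions $P$, we find $P \neq Q$ such that $c_P$ and $c_Q$ agree on $\square_S$. Choose $v$ with $P(v) \neq Q(v)$. The restrictions of $c_P$ and $c_Q$ to $\square_v$ have the same corner, and their tops are $x$ and $y$, in some order.
\end{proof}

\begin{theorem}\label{thm:step}
If $X$ is locally finite and $k$-step, and $\conc{X}$ is fibrant, then $\conc{X}$ is $k$-step.
\end{theorem}
\begin{proof}
Suppose an $m$-corner of $\conc{X}$, with $m > k$, has completions with tops $x$ and $y$. By Proposition \ref{prop:count} the same is true of some $m$-corner of $X$, so $x = y$. Since $\conc{X}$ is concrete, the two completions coincide.
\end{proof}

In step one this reduces the question to a condition on squares.

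\begin{corollary}\label{cor:one}
Let $X$ be locally finite and $1$-step. Then $\conc{X}$ is fibrant if and only if the top of a square of $X$ is determined by its other three vertices.
\end{corollary}
\begin{proof}
Necessity is Theorem \ref{thm:step}. For sufficiency, let $\lambda$ be an $n$-corner in $\conc{X}$; by Proposition \ref{prop:low} we may assume $n \geq 3$. Lift the $n$ edges of $\lambda$ at the origin to $X$, and use Lemma \ref{lem:down} to extend them to an $n$-cube $c$ of $X$. We show that $c(v) = \lambda(v)$ for $v \neq \one$, by induction on $|v|$. For $|v| \leq 1$ this holds by construction. Otherwise choose $i \neq j$ with $v_i = v_j = 1$. Both $c$ and $\lambda$ restrict to squares of $\conc{X}$ on the face with vertices $v - e_i - e_j$, $v - e_i$, $v - e_j$ and $v$. They agree at the first three by the induction hypothesis, and hence at $v$.
\end{proof}

\subsection{Finite groups}
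For the quotients of Section 3 we obtain a criterion in every step: if the group is finite, then the sufficient condition in Proposition \ref{prop:descent} is also necessary.

\begin{theorem}\label{thm:finite}
Let a finite group $\Gamma$ act freely on a concrete fibrant cubeset $N$, and put $X = N/\Gamma$. Then $\conc{X}$ is fibrant if and only if the projection $\pi: N \to \conc{X}$ is a fibration.
\end{theorem}
\begin{proof}
Assume that $\conc{X}$ is fibrant. As $\pi$ is surjective on vertices, we need only consider an $m$-corner $\lambda$ in $N$ with $m \geq 1$, together with a completion $d$ of $\pi\lambda$. Let $c$ be any completion of $\lambda$, let $u$ be its top, and let $y$ be the top of $d$. Then $\pi(u) \sim_m y$ in $\conc{X}$.

Since $X$ is locally finite, Proposition \ref{prop:count} gives two $m$-cubes of $X$ with the same corner and with tops $\pi(u)$ and $y$. Lift them to $N$ with a common origin. By Lemma \ref{lem:lift} the lifts again have the same corner. After applying one element of $\Gamma$ to both, we may assume that the first has top $u$. If $v$ is the top of the second, then $u \sim_m v$ in $N$ and $\pi(v) = y$. So $c^v$ is a cube by Lemma \ref{lem:replace}. It completes $\lambda$, and it lies above $d$ because $\conc{X}$ is concrete.

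The converse is Proposition \ref{prop:descent}.
\end{proof}

\begin{corollary}\label{cor:affine}
Let a finite group $\Gamma$ act freely on an abelian group $A$ by affine maps. The concretisation of $D_1(A)/\Gamma$ is fibrant if and only if the orbits of $\Gamma$ are the cosets of a subgroup of $A$.
\end{corollary}
\begin{proof}
Write $\approx$ for the orbit relation. By Corollary \ref{cor:one}, the concretisation is fibrant precisely when $x \approx x'$, $y \approx y'$ and $z \approx z'$ together imply $y + z - x \approx y' + z' - x'$. This says that $\approx$ is a congruence on the group $A$.
\end{proof}

\begin{example}[Flat manifolds]
Let $M = \RR^d/G$ be a closed flat manifold, and make it a concrete cubeset by taking as cubes the images of the parallelepipeds in $\RR^d$. By Bieberbach's theorem \cite{Cha}, the translations in $G$ form a lattice $L$ of finite index. The finite group $\Gamma = G/L$ acts freely and affinely on the torus $T = \RR^d/L$, and $M$ is the concretisation of the $1$-step cubeset $D_1(T)/\Gamma$.

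Suppose $M$ is fibrant. By Corollary \ref{cor:affine} the orbits of $\Gamma$ are the cosets of a finite subgroup $H$. For $\gamma \in \Gamma$ the map $x \mapsto \gamma x - x$ is then a continuous map from $T$ to $H$, and hence constant. So $\gamma$ is a translation, which forces $G = L$. Conversely, if $G = L$, then $M = D_1(T)$ is fibrant. Thus every closed flat manifold other than a torus, the Klein bottle for instance, is a non-fibrant concretisation of a fibrant cubeset.
\end{example}

\begin{thebibliography}{9}

\bibitem{ACS} O.~Antol\'{\i}n Camarena and B.~Szegedy. Nilspaces, nilmanifolds and their morphisms. arXiv:1009.3825, 2010.

\bibitem{BM} B.~van den Berg and I.~Moerdijk. W-types in homotopy type theory. \emph{Math. Structures Comput. Sci.}, 25(5):1100--1115, 2015.

\bibitem{BR1} N.~Bihlmaier and N.~Ruoff. A categorical approach to nilspace theory. arXiv:2609.10415, 2026.

\bibitem{BR2} N.~Bihlmaier and N.~Ruoff. From nilspace theory to simplicial homotopy theory. arXiv:2609.10437, 2026.

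\bibitem{Can} P.~Candela. Notes on nilspaces: algebraic aspects. \emph{Discrete Anal.}, Paper No.~15, 2017.

\bibitem{Cha} L.~S. Charlap. \emph{Bieberbach Groups and Flat Manifolds}. Universitext. Springer, New York, 1986.

\bibitem{GMV} Y.~Gutman, F.~Manners and P.~P. Varj\'u. The structure theory of nilspaces I. \emph{J. Anal. Math.}, 140:299--369, 2020.

\bibitem{HK} B.~Host and B.~Kra. Parallelepipeds, nilpotent groups and Gowers norms. \emph{Bull. Soc. Math. France}, 136(3):405--437, 2008.

\end{thebibliography}

\end{document}
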